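\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath,amsfonts,theorem,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \N{\mathbb{N}}
\def \R{\mathbb{R}}
\def \E{\mathbb{E}}
\def \P{\mathbb{P}}
\def \B{\mathbb{B}}
\def \X{\mathbb{X}}
\def \Cc{{\cal C}}
\def \Ec{{\cal E}}
\def \Fc{{\cal F}}
\def \Pc{{\cal P}}
\def \Uc{{\cal U}}
\def \la{\underline{a}}
\def \ua{\overline{a}}
\def \Lip{\mathrm{Lip}}
\def \Var{\mathrm{Var}}
\def \eps{\varepsilon}
\def \ep{\hbox{ }\hfill$\Box$}

\allowdisplaybreaks

\begin{document}

\title{\small{\textbf{SINGULAR SOLUTIONS OF FULLY NONLINEAR PATH-DEPENDENT EQUATIONS\\ WITH SMOOTH DATA AND THE REPRESENTATION OF $G$-MARTINGALES}}}
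\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Semilinear path-dependent Kolmogorov equations with smooth data have strict solutions, which can be expanded by the functional It\^o formula. We show that uniformly parabolic, convex, fully nonlinear equations lose this property even in its weakest, Sobolev, form.
1) For the path-dependent $G$-heat equation we construct a terminal functional, bounded together with its Fr\'echet derivatives of every order, such that the solution evaluated along a Brownian motion has a bounded variation part which is not absolutely continuous. Hence the conjectured second-order representation of $G$-martingales fails for smooth terminal values.
2) The bounded variation part can be prescribed. Up to an arbitrarily small error in total variation, it can be any measure with $\nu(I)\le C|I|^\beta$ for some $\beta>1/2$, simultaneously for all volatilities bounded away from the maximal one. The exponent $1/2$ is critical.
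3) For Lipschitz data, singular solutions also exist for equations with a real-analytic nonlinearity.

\vspace{4mm}

\noindent {\bf Keywords:} functional It\^o calculus; fully nonlinear path-dependent partial differential equation; strict solutions; $G$-martingale representation; second-order backward SDE.

\vspace{4mm}

\noindent {\bf AMS 2020 subject classifications:} 60H30; 60G44; 60G65; 35K55; 35B65.
\end{abstract}

\section{Introduction}

The regularity of a functional of the past of a process can be measured in two ways. In \emph{functional It\^o calculus}, due to Dupire \cite{dupire} and to Cont and Fourni\'e \cite{CF}, one takes horizontal and vertical derivatives. In Banach space calculus one takes Fr\'echet derivatives on a space of paths. Cosso and Russo \cite{CR} compared the two approaches. They also proved that semilinear path-dependent Kolmogorov equations with smooth cylindrical data have \emph{strict solutions}, that is, solutions to which the functional It\^o formula applies. Results of this kind for non-cylindrical data are in \cite{FZ,PW}.

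We consider the same question for fully nonlinear equations. The basic example is the path-dependent $G$-heat equation, which in the notation of \cite{CR} reads
\begin{equation}\label{PPDE}
\begin{cases}
\partial_t\Uc+D^H\Uc+G(D^{VV}\Uc)\ =\ 0,\qquad &(t,\eta)\in[0,T[\times C([-T,0]),\\
\Uc(T,\eta)\ =\ H(\eta), &\eta\in C([-T,0]).
\end{cases}
\end{equation}
Here $G(\gamma)=\frac12(\ua\gamma^+-\la\gamma^-)$ with $0\le\la<\ua$. The equation is convex, and it is uniformly parabolic if $\la>0$. Its solution is the value of a problem in which one controls the squared volatility of a martingale $B$ within $[\la,\ua]$. Let $\B$ be the window process of $B$ and set $Y_t=\Uc(t,\B_t)$.

Suppose that $\la>0$ and that $H$ depends on the path at finitely many dates. The solution may develop corners at those dates, but between them it is smooth by the interior estimates of Krylov \cite{krylov}. As shown by Peng \cite{peng07,peng19}, this is enough to obtain
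\begin{equation}\label{Rep}
Y_t\ =\ Y_0+\int_0^tZ_s\,dB_s+\frac12\int_0^t\Gamma_s\,d\langle B\rangle_s-\int_0^tG(\Gamma_s)\,ds,
\end{equation}
where $Z$ and $\Gamma$ are the first and second vertical derivatives. Peng conjectured that \eqref{Rep} extends to general data. In analytic terms, \eqref{Rep} says that \eqref{PPDE} has a solution in a Sobolev space of second order, see \cite{PS}.

The first-order half of the conjecture was proved by Soner, Touzi and Zhang \cite{STZ11} and by Song \cite{song11}: one has $Y=Y_0+\int Z\,dB-K$ with $K$ nondecreasing. Peng, Song and Zhang \cite{PSZ} obtained \eqref{Rep} for the closure of the cylindrical data under a stronger norm, and Song \cite{song19} established further properties of $K$. The same gap separates the second-order backward SDEs of \cite{CSTV}, which contain a process $\Gamma$, from those of \cite{STZ12}, which only contain $K$. In applications, the unknown absolute continuity of $K$ has to be circumvented by approximation, see \cite{CPT}. On the analytic side, viscosity solutions are well understood \cite{ETZ,zhou}, a first vertical derivative is obtained in \cite{BLT}, and strict solutions of some linear equations with H\"older coefficients are obtained in \cite{BT}.

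If no regularity is required of the datum, there is an elementary obstruction to \eqref{Rep}, for which we claim no novelty. With $\psi$ the Cantor function, $-\psi(\ua t-\langle B\rangle_t)$ is a $G$-martingale with singular paths. However, its terminal value is not a continuous functional of the path, and it is singular from the start in a variable where the equation has no ellipticity. The problem of regularity theory is whether \emph{regular} data give \eqref{Rep}. To our knowledge it has remained open. We answer it in the negative.

\vspace{1mm}

\noindent The paper has three goals.
\begin{enumerate}
\item To construct a datum $H$, bounded together with all its Fr\'echet derivatives, for which $K$ has a singular part under the law of a Brownian motion (Corollary \ref{C:Main}). Then \eqref{Rep} fails, whatever meaning is given to $Z$ and $\Gamma$. The datum can be taken smooth on $L^p$ for any given $p>2$.
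\item To determine which singular parts occur. Every measure $\nu$ with $\nu(I)\le C|I|^\beta$ for some $\beta>1/2$ can be approximated in total variation by $dK$ (Theorem \ref{T:Main}). Conversely, for Lipschitz data $dK$ charges no fixed set of dimension less than $1/2$ (Proposition \ref{P:Holder}).
\item To show that, for Lipschitz data, the corner of $G$ plays no role (Theorem \ref{T:Bellman}).
\end{enumerate}

Let us describe the construction. Fix a Cantor set in $[0,T_0]$, with $T_0<T$, and take $\nu$ carried by it. We first build a functional $V$ with the following property: if the volatility is low up to a time $r$ and maximal afterwards, then $V$ is close to $\nu([r,T_0])$. In each gap of the Cantor set we place a statistic which tests whether the volatility is maximal there. We let $V$ be a \emph{maximum}, over the points of the Cantor set, of a weighted sum of such tests. Because of the maximum, a test no longer matters once time enters its gap. So the value decreases on the Cantor set, and hardly at all in the gaps.

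The functional $V$ is only Lipschitz. The second step is to make the equation produce it from a smooth datum. During $[T_0,T]$ the controller uses the volatility to spell out the binary address of a point of the Cantor set, together with a list of signs. Reading generation $k$ of this message costs a power of $k$ for each derivative, while the corresponding term is exponentially small in $k$. This is why derivatives of all orders stay bounded. The ingredients are classical: Cantor's staircase, the estimation of a volatility by the law of large numbers, and the fact that a value function is a maximum of smooth functions. We believe that their combination is new.

The paper is organized as follows. In Section \ref{S:Equation} we fix the framework, introduce the loss process $K$ and state the main results. Section \ref{S:Construction} contains the proofs. After some preliminaries in subsection \ref{SubS:Prelim}, we construct $V$ in subsection \ref{SubS:V} and compute the associated loss in subsection \ref{SubS:Loss}. The smooth datum is built in subsection \ref{SubS:Smooth}, and we conclude in subsection \ref{SubS:Proofs}.

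\section{Fully nonlinear path-dependent equations}
\label{S:Equation}

\subsection{The framework}

Let $\Omega$ be the space of continuous paths $\omega\colon[0,T]\to\R$ with $\omega(0)=0$, with the supremum norm. We denote by $B$ the canonical process and by $(\Fc_t)$ its filtration. For $a\in[\la,\ua]$, let $\Pc(a)$ be the set of probability measures under which $B$ is a martingale with $d\langle B\rangle_t=\hat a_t\,dt$ and $\la\le\hat a\le a$. We write $\Pc=\Pc(\ua)$. We denote by $\P^a$ the law of $\sqrt a\,W$, where $W$ is a standard Brownian motion.

Let $\Lip(\Omega)$ be the space of bounded Lipschitz functionals on $\Omega$. For $\Phi\in\Lip(\Omega)$ set
\[
\Ec_t[\Phi](\omega)\ :=\ \sup_{\P\in\Pc}\E^\P\big[\Phi(\omega\otimes_tB)\big],\qquad
(\omega\otimes_tB)(s)\ :=\ \omega(s\wedge t)+B_{(s-t)^+},
\]
and $\Ec:=\Ec_0$. This is Peng's conditional $G$-expectation, see \cite{DHP}. The functional $\Ec_t[\Phi]$ is $\Fc_t$-measurable, and its bound and Lipschitz constant are at most those of $\Phi$. The operator $\Ec_t$ is monotone and sublinear, and $\Fc_t$-measurable quantities may be frozen when computing it.

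\begin{Proposition}\label{P:DPP}
Let $\Phi\in\Lip(\Omega)$ and $0\le s\le t\le T$. The following properties hold.
\begin{enumerate}
\item[\textup{(i)}] $\Ec_s[\Ec_t[\Phi]]=\Ec_s[\Phi]$.
\item[\textup{(ii)}] $\E^\P[\Phi\,|\,\Fc_t]\le\Ec_t[\Phi]$, $\P$-a.s., for every $\P\in\Pc$.
\end{enumerate}
\end{Proposition}
\textbf{Proof.}
This is the dynamic programming principle, see Theorem 2.3 and Proposition 3.1 in \cite{NvH}.
\ep

\vspace{3mm}

Let $A\subset[0,T]$ be a finite union of closed intervals. We say that $\Phi$ is \textbf{carried by} $A$ if $\Phi(\omega)=\Phi(\omega')$ whenever $\omega-\omega'$ is constant on each connected component of $A$. Thus $\Phi$ depends only on the increments of the path within $A$.

\begin{Lemma}\label{L:Carried}
Let $r\le t$ and $A\subset[0,r]$, and let $\Phi\in\Lip(\Omega)$ be carried by $A\cup[t,T]$. Then $\Ec_t[\Phi]$ is carried by $A$ and equals $\Ec_r[\Phi]$. In particular, if $\Phi$ is carried by $[t,T]$, then $\Ec_t[\Phi]$ is the constant $\Ec[\Phi]$.
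\end{Lemma}
\textbf{Proof.}
If $\omega-\omega'$ is constant on the components of $A$, then $\omega\otimes_tB-\omega'\otimes_tB$ is constant on those of $A\cup[t,T]$. So $\Ec_t[\Phi]$ is carried by $A$. It is therefore $\Fc_r$-measurable, and Proposition \ref{P:DPP}(i) applies.
\ep

\subsection{The loss process and It\^o solutions}

Let $H\colon C([-T,0])\to\R$ be bounded and Lipschitz. For a process $X$ we write $\X_t=\{X_{t+x},\,x\in[-T,0]\}$ for its window, and we set $B_s=0$ for $s\le0$. By \emph{the solution} of \eqref{PPDE} we mean the value function
\[
\Uc(t,\eta)\ :=\ \sup_{\P\in\Pc}\E^\P\big[H(\X^{t,\eta}_T)\big],\qquad X^{t,\eta}_s\ :=\ \eta((s-t)\wedge0)+B_{s-t}.
\]
For its characterization as a viscosity solution, which we shall not use, see \cite{ETZ,zhou}. From now on we identify $H$ with the functional $\Phi(\omega)=H(\omega(\cdot+T))$ on $C([0,T])$, so that
\[
Y_t\ :=\ \Uc(t,\B_t)\ =\ \Ec_t[\Phi].
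\]
If $L$ is a Lipschitz constant of $\Phi$, then Proposition \ref{P:DPP}(i) and Doob's inequality give
\begin{equation}\label{Ycont}
|Y_t-Y_s|\ \le\ L\Big(\sup_{s\le r\le t}|B_r-B_s|+2\sqrt{\ua(t-s)}\Big),\qquad s\le t.
\end{equation}
By Proposition \ref{P:DPP}, $Y$ is thus a bounded continuous supermartingale under each $\P\in\Pc$. In the augmented filtration it has a Doob--Meyer decomposition
\[
Y\ =\ Y_0+M^\P-K^\P,
\]
where $M^\P$ is a martingale, $K^\P$ is continuous and nondecreasing, $K_0^\P=0$ and $K^\P_T\in L^2(\P)$. We call $K^\P$ the \textbf{loss} under $\P$, and we write $K^\P(E)=\int_EdK^\P$. By uniqueness of the decomposition, $K^\P$ coincides $\P$-a.s.\ with the process $K$ of \cite{STZ11,song11} when the latter is defined.

\begin{Definition}
We say that $\Uc$ is an \textbf{It\^o solution} if, for every $\P\in\Pc$, the paths of $K^\P$ are $\P$-a.s.\ absolutely continuous.
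\end{Definition}

\begin{Remark}\label{R:Ito}
{\rm
This is a minimal requirement. Suppose that \eqref{Rep} holds under $\P$ for some progressively measurable $Z$ and $\Gamma$ for which the integrals make sense. Then
\begin{equation}\label{KGamma}
K_t^\P\ =\ \int_0^t\Big(G(\Gamma_s)-\frac12\hat a_s\Gamma_s\Big)ds.
\end{equation}
If $\Uc$ is a strict solution in the sense of \cite{CR}, then the functional It\^o formula gives \eqref{Rep} on $[0,T[$. The same is true for classical solutions in the sense of \cite{CF,dupire,ETZ}, for solutions which are classical between finitely many dates, and for the second-order Sobolev solutions of \cite{PS}. All of them are It\^o solutions.
\ep
}
\end{Remark}

\begin{Proposition}\label{P:Holder}
Let $\Phi\in\Lip(\Omega)$ and $\P\in\Pc$. Then $\E^\P[K_t^\P-K_s^\P]\le4L\sqrt{\ua(t-s)}$ for $s\le t$. Consequently $K^\P(E)=0$, $\P$-a.s., for every Borel set $E\subset[0,T]$ whose $\frac12$-dimensional Hausdorff measure is zero.
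\end{Proposition}
\textbf{Proof.}
The expectation equals $\E^\P[Y_s-Y_t]$, and the bound follows from \eqref{Ycont}. For the last claim, cover $E$ by intervals $I_j$ with $\sum_j|I_j|^{1/2}$ arbitrarily small.
\ep

\subsection{Singular solutions}

We denote by $C_b^\infty(L^p)$ the space of bounded functionals on $L^p([0,T])$ which have bounded Fr\'echet derivatives of every order. Their restrictions to $C([0,T])$ have the same property. We fix
\[
T_0\in\,]0,T[,\qquad a_0\in[\la,\ua[,\qquad p\in\,]2,\infty],\qquad \alpha:=\frac12+\frac1p,
\]
and we write $\|\cdot\|_{\Var}$ for the total variation norm on $[0,T_0]$. We consider a finite nonnegative Borel measure $\nu$ on $[0,T_0]$ which satisfies the following assumption.

\begin{itemize}
\item[\textbf{(H)}] There exist $\beta>\alpha$ and $C_\nu>0$ such that $\nu(I)\le C_\nu|I|^\beta$ for every interval $I\subset[0,T_0]$.
\end{itemize}

\begin{Theorem}\label{T:Main}
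Under Assumption {\bf (H)}, for every $\eps>0$ there exists $\Phi\in C_b^\infty(L^p)$ such that the solution of \eqref{PPDE} with this datum satisfies
\[
\sup_{\P\in\Pc(a_0)}\E^\P\big[\|dK^\P-\nu\|_{\Var}\big]\ \le\ \eps.
\]
\end{Theorem}

\begin{Corollary}\label{C:Main}
Let $E\subset[0,T_0]$ be a compact set with Hausdorff dimension greater than $\frac12+\frac1p$, and let $\eps>0$. There exists $\Phi\in C_b^\infty(L^p)$ such that
\[
\P\big(K^\P(E)>1/2\big)\ \ge\ 1-\eps,\qquad\forall\,\P\in\Pc(a_0).
\]
In particular, for every $p>2$ there is a datum in $C_b^\infty(L^p)$ for which $\Uc$ is not an It\^o solution. For this datum the representation \eqref{Rep} fails under every $\P\in\Pc(a_0)$, and hence under $\P^a$ for all $a\in[\la,a_0]$.
\end{Corollary}
\textbf{Proof.}
By Frostman's lemma (Theorem 8.8 in \cite{mattila}), $E$ carries a probability measure $\nu$ which satisfies {\bf (H)}. Apply Theorem \ref{T:Main} with $\eps/2$ and use Markov's inequality. For the second statement, take for $E$ a self-similar Cantor set with dimension in $]\alpha,1[$, and use Remark \ref{R:Ito}.
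\ep

\vspace{3mm}

Proposition \ref{P:Holder} and Corollary \ref{C:Main} with $p=\infty$ show that $1/2$ is the critical dimension. A set of smaller dimension carries no loss for any Lipschitz datum. A compact subset of $[0,T[$ of larger dimension carries a loss for some smooth datum.

\begin{Remark}\label{R:Main}
{\rm
(i) The horizon $T$ is arbitrary, and multiplying $\Phi$ by $\lambda>0$ multiplies $K^\P$ by $\lambda$. So there is no positive result for short times or for small data.\\
(ii) In Theorem \ref{T:Main} the loss is nearly the same for all volatilities in $[\la,a_0]$. Compare this with \eqref{KGamma}, where for a given $\Gamma$ it is an affine function of $\hat a$.\\
(iii) The theorem holds in any dimension $d$ for every nonlinear operator $G(\gamma)=\frac12\max_{A\in\Sigma}\mathrm{tr}(A\gamma)$, where $\Sigma$ is a compact convex set of nonnegative definite matrices. Since $\Sigma$ is not a single point, there is a vector $e$ for which the minimum $\la$ and the maximum $\ua$ of $e^\top Ae$ over $\Sigma$ are different. The proof below applies word for word to functionals of $e\cdot\omega$. One replaces $\P^{\la}$ and $\P^{\ua}$ by Brownian laws whose covariances attain these extremes, and defines $\Pc(a_0)$ by the constraint $d\langle e\cdot B\rangle_t\le a_0\,dt$.
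\ep
}
\end{Remark}

We now turn to more general Bellman operators. Let $c\colon[\la,\ua]\to\,]-\infty,0]$ be continuous and convex, and set
\[
G_c(\gamma)\ :=\ \max_{\la\le a\le\ua}\Big(\frac12a\gamma-c(a)\Big).
\]
The sign of $c$ is a normalization. An example is the real-analytic function $G_c(\gamma)=\frac12\log(e^{\la\gamma}+e^{\ua\gamma})$. Along $B$, the solution of \eqref{PPDE} with $G_c$ in place of $G$ is $Y_t^c=\Ec^c_{t,T}[\Phi]$, where
\[
\Ec^c_{s,t}[\Psi](\omega)\ :=\ \sup_{\P\in\Pc}\E^\P\bigg[\Psi(\omega\otimes_sB)-\int_0^{t-s}c(\hat a_r)\,dr\bigg].
\]
The dynamic programming principle with running cost states that $Y^c_s=\Ec^c_{s,t}[Y^c_t]$ for $s\le t$, see Theorem 2.1 in \cite{PTZ}. It implies
\begin{equation}\label{Yc}
0\ \le\ Y^c_s-\Ec_s[Y_t^c]\ \le\ \|c\|_\infty(t-s).
\end{equation}
Hence $Y^c$ is again a bounded continuous supermartingale under every $\P\in\Pc$. We denote its loss by $K^{c,\P}$.

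\begin{Theorem}\label{T:Bellman}
Let $\nu$ be the middle-thirds Cantor probability measure on $[0,T_0]$. For every $c$ as above and every $\eps>0$ there exist $\Phi\in\Lip(\Omega)$ and $\lambda>0$ such that
\[
\sup_{\P\in\Pc(a_0)}\E^\P\big[\|\lambda^{-1}dK^{c,\P}-\nu\|_{\Var}\big]\ \le\ \eps.
\]
In particular, for $\eps<1$ the loss is not absolutely continuous.
\end{Theorem}

\section{Construction of singular solutions}
\label{S:Construction}

Throughout this section $N\ge1$ is an integer, which will be taken large, and
\[
n_k\ :=\ N^2(k+1)^6,\qquad k\ge0.
\]
The letter $C$ denotes constants which may depend on $\la,\ua,a_0,T_0,T,p,\nu$ and on the auxiliary smooth functions fixed below. They do not depend on $N$, on $\P$, or on the indices $k$ and $v$.

\subsection{Cantor schemes and probes}
\label{SubS:Prelim}

We use finite words $v=v_0\ldots v_{k-1}$ in the letters $0$ and $1$, including the empty word $\emptyset$. The length of $v$ is $|v|=k$. We write $u\succeq v$ if $v$ is a prefix of $u$.

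\begin{Definition}
A \textbf{Cantor scheme} is a family of compact intervals $I_v$ with the following properties. First, $I_\emptyset=[0,T_0]$. Second, each $I_v$ is the disjoint union, from left to right, of $I_{v0}$, an open interval $J_v$, and $I_{v1}$, where
\[
|I_{v0}|,\,|I_{v1}|\ \le\ \frac23|I_v|,\qquad\qquad|J_v|\ \ge\ \frac{|I_v|}{3n_{|v|}}.
\]
We set $\Cc:=\bigcap_k\bigcup_{|v|=k}I_v$ and $\Cc^c:=[0,T_0]\setminus\Cc=\bigcup_vJ_v$.
\end{Definition}

\begin{Lemma}\label{L:Scheme}
There exists a Cantor scheme with $\nu(\Cc^c)\le C/N$.
\end{Lemma}
\textbf{Proof.}
Given $I_v$ with $|v|=k$, divide its middle third into $n_k$ equal pieces. Let $J_v$ be the interior of a piece of least $\nu$-measure. Then $\nu(J_v)\le\nu(I_v)/n_k$, so $\nu(\Cc^c)\le\nu([0,T_0])\sum_k1/n_k$.
\ep

\vspace{3mm}

From now on we fix an arbitrary Cantor scheme and set
\[
w_v\ :=\ \nu(I_v\cap\Cc),\qquad\qquad r_v\ :=\ \frac{w_v}{N(|v|+1)^2}.
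\]
Then $w_v=w_{v0}+w_{v1}$, both $r_{v0}$ and $r_{v1}$ are at most $r_v$, and
\begin{equation}\label{sumr}
\sum_vr_v\ \le\ \frac CN.
\end{equation}

Fix $\varphi\in C_c^\infty(]0,1[)$ with $\int\varphi^2=1$. For an interval $L=[s,s+h]\subset[0,T]$, let $\varphi_L(t)=h^{-1/2}\varphi((t-s)/h)$. The \textbf{probe} of $L$ is the linear functional
\[
\xi_L(\omega)\ :=\ -\int_L\dot\varphi_L(t)\,\omega(t)\,dt.
\]
Under every $\P\in\Pc$ we have $\xi_L=\int\varphi_L\,dB$. We write $\mu(a):=\sqrt{2a/\pi}$.

\begin{Lemma}\label{L:Probe}
The following properties hold.
\begin{enumerate}
\item[\textup{(i)}] $\xi_L$ is carried by $L$, and its norm on $L^p([0,T])$ is at most $Ch^{-\alpha}$.
\item[\textup{(ii)}] Under $\P^a$, the probes of non-overlapping intervals are independent centered Gaussian variables with variance $a$.
\item[\textup{(iii)}] For $\P\in\Pc(a)$, we have $\E^\P[\xi_L^2\,|\,\Fc_s]\le a$ and $\E^\P[|\xi_L|\,|\,\Fc_s]\le\mu(a)$.
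\end{enumerate}
\end{Lemma}
\textbf{Proof.}
Item (i) follows from $\int\dot\varphi_L=0$ and from scaling, and (ii) is clear. For (iii), let $q=\int\varphi_L^2\,d\langle B\rangle\le a$. The first bound is the It\^o isometry. For the second, enlarge the space by an independent standard Gaussian variable $\zeta$. The exponential martingale gives
\[
\E\big[e^{i\lambda(\xi_L+\sqrt{a-q}\,\zeta)}\,\big|\,\Fc_s\big]\ =\ e^{-\lambda^2a/2}\,\E\big[e^{i\lambda\xi_L+\lambda^2q/2}\,\big|\,\Fc_s\big]\ =\ e^{-\lambda^2a/2}.
\]
So $\xi_L+\sqrt{a-q}\,\zeta$ is conditionally centered Gaussian with variance $a$. We conclude by Jensen's inequality in the variable $\zeta$.
\ep

\subsection{A functional which locates the change of volatility}
\label{SubS:V}

Fix $\theta\in C_b^\infty(\R)$ with $\theta(x)=x$ for $|x|\le1$ and $|\theta(x)|\le|x|$ for all $x$. Let $|v|=k$. Divide the closure of $J_v$ into $n_k$ equal intervals, and let $\xi_{v,1},\ldots,\xi_{v,n_k}$ be their probes, from left to right. Define
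\[
R_v\ :=\ \Big(\frac{n_k}{|J_v|}\Big)^\alpha,\qquad\qquad\zeta_{v,i}\ :=\ R_v\,\theta\Big(\frac{\xi_{v,i}}{R_v}\Big),
\]
and
\begin{equation}\label{Dv}
D_v\ :=\ \frac{w_{v1}}{\mu(\ua)-\mu(a_0)}\bigg(\frac1{n_k}\sum_{i=1}^{n_k}|\zeta_{v,i}|-\mu(a_0)\bigg).
\end{equation}
Notice that $R_v\ge\sqrt{n_k}/C$. By Lemma \ref{L:Probe}(i), the $m$-th Fr\'echet derivative of $\zeta_{v,i}$ on $L^p$ is bounded by $C_mR_v$, for every $m\ge0$. Since $R_v\le(3n_k^2/|I_v|)^\alpha$ and $|I_v|\le T_0(2/3)^k$, Assumption {\bf (H)} yields
\begin{equation}\label{rho}
\rho_k\ :=\ \max_{|v|=k}w_vR_v\ \le\ C\,n_k^{2\alpha}\Big(\frac23\Big)^{k(\beta-\alpha)}.
\end{equation}
Thus $\rho_k$ decays exponentially. The functional $D_v$ is carried by the closure of $J_v$. Its supremum norm and its Lipschitz constant are at most $C\rho_k$.

The next lemma says that $D_v$ is about $w_{v1}$ under the maximal volatility, that no control does much better, and that $D_v$ is essentially nonpositive under low volatility.

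\begin{Lemma}\label{L:D}
Let $|v|=k$ and $\P\in\Pc(a_0)$. Then
\[
\Ec\big[(D_v-w_{v1})^+\big]+\E^{\P^{\ua}}\big[(w_{v1}-D_v)^+\big]+\E^\P\big[D_v^+\big]\ \le\ \frac{C\,w_{v1}}{\sqrt{n_k}}.
\]
\end{Lemma}
\textbf{Proof.}
Write $n=n_k$ and $A=\frac1n\sum_i|\zeta_{v,i}|$. Under a measure in $\Pc(a)$, decompose $|\xi_{v,i}|=\mu_i+d_i$, where $\mu_i$ is the conditional expectation at the left endpoint of the $i$-th interval. By Lemma \ref{L:Probe}(iii), $\mu_i\le\mu(a)$, and the $d_i$ are orthogonal with second moments at most $\ua$. Since $|\zeta_{v,i}|\le|\xi_{v,i}|$, we get
\[
\E\big[(A-\mu(a))^+\big]\ \le\ \sqrt{\ua/n}.
\]
The choices $a=\ua$ and $a=a_0$ bound the first and the third term. Under $\P^{\ua}$ we have $\mu_i=\mu(\ua)$. Moreover $|\zeta_{v,i}|\ge|\xi_{v,i}|-\xi_{v,i}^2/R_v$. Therefore
\[
\E^{\P^{\ua}}\big[(\mu(\ua)-A)^+\big]\ \le\ \sqrt{\ua/n}+\ua/R_v\ \le\ C/\sqrt n,
\]
which bounds the second term.
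\ep

\vspace{3mm}

A \emph{branch} from $v$ is an infinite word $x$ with prefix $v$. It \emph{turns left} at $u\succeq v$ if $u0$ is a prefix of $x$. We define
\[
V_v\ :=\ \sup_{x\text{ branch from }v}\ \ \sum_{u\succeq v\,:\ x\text{ turns left at }u}D_u.
\]
Each sum contains at most one word of each length. By \eqref{rho}, $V_v$ belongs to $\Lip(\Omega)$, and $\|V_v\|_\infty\le C\sum_{j\ge|v|}\rho_j$. It is carried by $I_v$. Considering the branch which never turns left, and splitting on the first letter after $v$, we see that
\begin{equation}\label{Vrec}
V_v\ \ge\ 0,\qquad\qquad V_v\ =\ \max\big(D_v+V_{v0},\,V_{v1}\big).
\end{equation}

\begin{Lemma}\label{L:V}
For every word $v$ and every $\P\in\Pc(a_0)$,
\[
\Ec\big[(V_v-w_v)^+\big]+\E^{\P^{\ua}}\big[(w_v-V_v)^+\big]+\E^\P[V_v]\ \le\ C\,r_v.
\]
\end{Lemma}
\textbf{Proof.}
Along a branch from $v$, the intervals $I_{u1}$ attached to the left turns are disjoint subsets of $I_v$. Hence the weights $w_{u1}$ add up to at most $w_v$. Along the branch $v00\ldots$ they add up to exactly $w_v$, because $\nu$ has no atoms. It follows that
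\[
V_v-w_v\le\sum_{u\succeq v}(D_u-w_{u1})^+,\qquad w_v-V_v\le\sum_{u\succeq v}(w_{u1}-D_u)^+,\qquad V_v\le\sum_{u\succeq v}D_u^+.
\]
For each $j\ge|v|$, the sum of $w_{u1}$ over the words $u\succeq v$ of length $j$ is at most $w_v$. By Lemma \ref{L:D}, each of the three terms is therefore bounded by $Cw_v\sum_{j\ge|v|}n_j^{-1/2}\le Cr_v$.
\ep

\subsection{Computation of the loss}
\label{SubS:Loss}

The following criterion will be used for both main theorems.

\begin{Proposition}\label{P:Criterion}
Let $Y$ be a bounded continuous adapted process which is a supermartingale under every $\P\in\Pc(a_0)$, with loss $K^\P$. Suppose that for each word $v$, writing $I_v=[s,t]$, there exist $\eta_v\ge0$ and $f_v\colon\R\times\Omega\to\R$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $f_v(x,\omega)$ is nondecreasing and $1$-Lipschitz in $x$. It is $\Fc_s$-measurable, bounded and Lipschitz in $\omega$, with a Lipschitz constant independent of $x$. Moreover $f_\emptyset(x,\omega)-x$ is constant.
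\item[\textup{(ii)}] $\big|Y_r-\Ec_r[f_v(V_v,\cdot)]\big|\le\eta_v$ on $\Omega$, for every $r\in I_v$.
\end{enumerate}
Then, for every $\P\in\Pc(a_0)$,
\[
\E^\P\big[\|dK^\P-\nu\|_{\Var}\big]\ \le\ \nu(\Cc^c)+\frac CN+C\sum_v\eta_v.
\]
\end{Proposition}
\textbf{Proof.}
We may assume $\sum_v\eta_v<\infty$. Fix $\P\in\Pc(a_0)$, write $K=K^\P$ and $\E=\E^\P$, and omit $\omega$ from the notation.

\vspace{1mm}

\noindent\emph{Step 1. Almost surely, $dK\le\nu$ on $\Cc$.} Let $I_v=[s,t]$. By (i),
\[
f_v(0)\ \le\ f_v(V_v)\ \le\ f_v(w_v)+(V_v-w_v)^+.
\]
From (ii) and Lemmas \ref{L:Carried} and \ref{L:V} we obtain $Y_s\le f_v(w_v)+Cr_v+\eta_v$ and $Y_t\ge f_v(0)-\eta_v$. Hence
\begin{equation}\label{KI}
\E[K(I_v)\,|\,\Fc_s]\ =\ \E[Y_s-Y_t\,|\,\Fc_s]\ \le\ w_v+Cr_v+2\eta_v.
\end{equation}
Fix $v$ and $n\ge|v|$. Let $u$ range over the words $u\succeq v$ of length $n$, and set $\Delta_u=K(I_u)-\E[K(I_u)\,|\,\Fc_{\min I_u}]$. By \eqref{KI},
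\[
K(I_v\cap\Cc)\ \le\ \sum_uK(I_u)\ \le\ w_v+\sum_u(Cr_u+2\eta_u)+\sum_u\Delta_u.
\]
The first sum on the right-hand side tends to $0$ as $n\to\infty$, because the series over all words converges. The $\Delta_u$ are orthogonal, so
\[
\E\Big[\Big(\sum_u\Delta_u\Big)^2\Big]\ \le\ \E\Big[K_T\max_uK(I_u)\Big].
\]
This tends to $0$, since $K$ is continuous and $K_T\in L^2(\P)$. Thus, almost surely, $K(I_v\cap\Cc)\le\nu(I_v\cap\Cc)$ for all $v$. Every relatively open subset of $\Cc$ is a countable disjoint union of sets $I_v\cap\Cc$. The claim follows by outer regularity.

\vspace{1mm}

\noindent\emph{Step 2. The gaps carry little loss.} Let $J_v=\,]t_1,t_2[$. By \eqref{Vrec} and $V_{v0}\ge0$,
\[
V_v\ \le\ w_{v1}+V_{v0}+(D_v-w_{v1})^++(V_{v1}-w_{v1})^+.
\]
Here $V_{v0}$ is $\Fc_{t_1}$-measurable, while the last two terms are carried by $[t_1,T]$. By (i), (ii) and Lemmas \ref{L:Carried}, \ref{L:D} and \ref{L:V},
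\[
Y_{t_1}\ \le\ f_v(w_{v1})+V_{v0}+Cr_v+\eta_v.
\]
In the other direction, $V_v\ge V_{v1}$ gives
\[
f_v(V_v)\ \ge\ f_v(w_{v1})-(w_{v1}-V_{v1})^+.
\]
The last term is carried by $[t_2,T]$. Choose $\P^{\ua}$ in the supremum which defines $\Ec_{t_2}$. By Lemma \ref{L:V} we get
\[
Y_{t_2}\ \ge\ f_v(w_{v1})-Cr_v-\eta_v.
\]
Finally $\E[V_{v0}]\le Cr_v$, because $\P\in\Pc(a_0)$. Hence $\E[K(J_v)]=\E[Y_{t_1}-Y_{t_2}]\le Cr_v+2\eta_v$. Summing over $v$ and using \eqref{sumr},
\begin{equation}\label{Kgaps}
\E[K(\Cc^c)]\ \le\ \frac CN+2\sum_v\eta_v.
\end{equation}

\vspace{1mm}

\noindent\emph{Step 3. Conclusion.} By (ii) with $v=\emptyset$ and by Lemma \ref{L:V},
\begin{equation}\label{Ktotal}
\E[K_{T_0}]\ =\ Y_0-\E[Y_{T_0}]\ \ge\ \E^{\P^{\ua}}[V_\emptyset]-\E[V_\emptyset]-2\eta_\emptyset\ \ge\ \nu(\Cc)-\frac CN-2\eta_\emptyset.
\end{equation}
By Step 1,
\begin{align*}
\|dK-\nu\|_{\Var}\ &\le\ \nu(\Cc)-K(\Cc)+K(\Cc^c)+\nu(\Cc^c)\\
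&=\ \big(\nu(\Cc)-K_{T_0}\big)+2K(\Cc^c)+\nu(\Cc^c).
\end{align*}
It remains to take expectations and to insert \eqref{Kgaps} and \eqref{Ktotal}.
\ep

\subsection{The smooth datum}
\label{SubS:Smooth}

We now construct $\Phi\in C_b^\infty(L^p)$ such that $\Ec_{T_0}[\Phi]$ satisfies a slightly perturbed version of the recursion \eqref{Vrec}. Let $N'\ge1$ be a second integer, to be chosen after $N$. Set
\[
s_k\ :=\ T-\frac{T-T_0}{k+1},\qquad k\ge0,
\]
so that $s_0=T_0$. The first half of the block $[s_k,s_{k+1}]$ will produce the maximum in \eqref{Vrec}. The second half will produce the absolute values in \eqref{Dv}.

\vspace{2mm}

\noindent\emph{The maximum.} Divide the first half of the block into $N'(k+1)$ equal intervals $L$, and let $Q_k$ be the average of $\cos\xi_L$ over these intervals. Under $\P^a$ it is an average of independent variables with values in $[-1,1]$ and mean $e^{-a/2}$. Fix $\kappa>0$ and $\phi^0,\phi^1\in C_c^\infty(\R;[0,1])$ with \emph{disjoint supports}, such that $\phi^0=1$ on the $\kappa$-neighborhood of $e^{-\la/2}$ and $\phi^1=1$ on the $\kappa$-neighborhood of $e^{-\ua/2}$. Define
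\[
\chi_k^0:=\phi^0(Q_k),\qquad\chi_k^1:=\phi^1(Q_k),\qquad M_k(x,y):=\Ec\big[x\chi_k^0+y\chi_k^1\big],\quad x,y\in\R.
\]
The $\chi_k^j$ are nonnegative and their sum is at most $1$. So $M_k$ is nondecreasing in each variable and $1$-Lipschitz for the norm $\max(|x|,|y|)$. By Hoeffding's inequality,
\[
\P^{\la}(\chi_k^0\ne1)\ \le\ \delta_k,\qquad\P^{\ua}(\chi_k^1\ne1)\ \le\ \delta_k,\qquad\text{where }\ \delta_k:=2e^{-\kappa^2N'(k+1)/2}.
\]
Testing with these two measures, we find
\begin{equation}\label{M}
\max(x,y)-\delta_k\big(|x|+|y|\big)\ \le\ M_k(x,y)\ \le\ \max(x,y,0).
\end{equation}

\vspace{1mm}

\noindent\emph{The absolute values.} Divide the second half of the block into $n_k$ equal intervals. If $L$ is the $i$-th of them, let $m^+=\Ec[\cos\xi_L]$ and $m^-=-\Ec[-\cos\xi_L]$. By Lemma \ref{L:Probe}(ii), $m^+-m^-\ge e^{-\la/2}-e^{-\ua/2}>0$. Define
\[
\tau_{k,i}\ :=\ \frac{2\cos\xi_L-m^+-m^-}{m^+-m^-}.
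\]
Then $|\tau_{k,i}|\le C$, and
\begin{equation}\label{abs}
\Ec[x\,\tau_{k,i}]\ =\ |x|,\qquad x\in\R.
\end{equation}
For $|v|=k$, the smooth counterpart of \eqref{Dv} is
\[
\hat D_v\ :=\ \frac{w_{v1}}{\mu(\ua)-\mu(a_0)}\bigg(\frac1{n_k}\sum_{i=1}^{n_k}\tau_{k,i}\,\zeta_{v,i}-\mu(a_0)\bigg).
\]

\vspace{1mm}

\noindent\emph{The datum.} For a word $v$ of length $k$ we set
\begin{equation}\label{Phi}
\Phi_v\ :=\ \sum_{j\ge k}\ \sum_{u\succeq v,\ |u|=j}\ \chi_k^{u_k}\cdots\chi_{j-1}^{u_{j-1}}\ \chi_j^0\,\hat D_u,\qquad\qquad\Phi\ :=\ \Phi_\emptyset.
\end{equation}
Then $\Phi_v$ is carried by $I_v\cup[s_k,T]$, and
\begin{equation}\label{Phirec}
\Phi_v\ =\ \chi_k^0\big(\hat D_v+\Phi_{v0}\big)+\chi_k^1\,\Phi_{v1}.
\end{equation}

\begin{Lemma}\label{L:Smooth}
For every $v$, the series \eqref{Phi} and its derivatives of all orders converge uniformly on $L^p([0,T])$, so that $\Phi_v\in C_b^\infty(L^p)$. Moreover $\|\Phi_v\|_\infty\le C\sum_{j\ge|v|}\rho_j$, with $C$ independent of $N'$.
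\end{Lemma}
\textbf{Proof.}
The intervals used in the blocks $0,\ldots,j$ have lengths at least $\ell_j$, where $1/\ell_j$ grows polynomially in $j$. Let $\Lambda_j=\max(1,\ell_j^{-\alpha})$. By Lemma \ref{L:Probe}(i) and the chain rule, the $m$-th derivatives of all the functionals $\chi^0_l$, $\chi_l^1$, $\tau_{l,i}$ with $l\le j$ are bounded by $C_m\Lambda_j^m$. The $m$-th derivative of $\hat D_u$ is then bounded by $C_m\Lambda_j^m\rho_j$ when $|u|=j$. By the Leibniz rule, and since $0\le\chi_l^0,\chi_l^1\le1$, the $m$-th derivative of a term of \eqref{Phi} with $|u|=j$ is bounded by
\begin{equation}\label{termbound}
C_m\big((j+2)\Lambda_j\big)^m\rho_j.
\end{equation}
This term vanishes outside the closed set on which $Q_l\in\mathrm{supp}\,\phi^{u_l}$ for $k\le l<j$. For fixed $j$, these closed sets are pairwise disjoint. So at each point at most one term has a nonzero value or derivative, and \eqref{termbound} bounds the whole sum over $u$. By \eqref{rho}, the quantity \eqref{termbound} is summable in $j$ for every $m$. The case $m=0$ gives the last assertion.
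\ep

\begin{Lemma}\label{L:Trace}
Let $g_v:=\Ec_{T_0}[\Phi_v]$ and $|v|=k$. Then $g_v$ is carried by $I_v$, and
\begin{equation}\label{grec}
g_v\ =\ M_k\big(D_v+g_{v0},\,g_{v1}\big).
\end{equation}
Moreover there is a constant $S$, which depends on $N$ but not on $N'$, such that
\begin{equation}\label{gV}
V_v-S\sum_{j\ge k}\delta_j\ \le\ g_v\ \le\ V_v.
\end{equation}
\end{Lemma}
\textbf{Proof.}
By Lemma \ref{L:Carried}, $g_v=\Ec_{s_k}[\Phi_v]$ and $g_v$ is carried by $I_v$. We compute it backwards in time, using Proposition \ref{P:DPP}(i).

The functionals $\chi_k^0$, $\chi_k^1$ and $\hat D_v$ are $\Fc_{s_{k+1}}$-measurable. At each $\omega$, at most one of the nonnegative numbers $\chi_k^0$, $\chi_k^1$ is nonzero. Hence \eqref{Phirec} gives
\[
\Ec_{s_{k+1}}[\Phi_v]\ =\ \chi_k^0\big(\hat D_v+g_{v0}\big)+\chi_k^1\,g_{v1}.
\]
The right-hand side is affine in $\tau_{k,1},\ldots,\tau_{k,n_k}$. The coefficient of $\tau_{k,i}$ is a nonnegative multiple of $\chi_k^0\zeta_{v,i}$. These coefficients and the constant term are known at the midpoint $s_k'$ of the block. Apply \eqref{abs} and Lemma \ref{L:Carried} successively for $i=n_k,\ldots,1$. Each $\tau_{k,i}\zeta_{v,i}$ is replaced by $|\zeta_{v,i}|$, so that
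\[
\Ec_{s_k'}[\Phi_v]\ =\ \chi_k^0\big(D_v+g_{v0}\big)+\chi_k^1\,g_{v1}.
\]
Now $D_v+g_{v0}$ and $g_{v1}$ are $\Fc_{T_0}$-measurable, while $\chi_k^0$ and $\chi_k^1$ are carried by $[s_k,T]$. Applying $\Ec_{s_k}$, we obtain \eqref{grec}.

By Lemma \ref{L:Smooth}, $|D_v+g_{v0}|+|g_{v1}|\le S:=C\sum_j\rho_j$. Let $d_k^+$ and $d_k^-$ be the suprema of $(g_v-V_v)^+$ and $(V_v-g_v)^+$ over $\omega\in\Omega$ and $|v|=k$. From \eqref{Vrec}, \eqref{M} and \eqref{grec} we get
\[
d_k^+\ \le\ d_{k+1}^+,\qquad\qquad d_k^-\ \le\ d_{k+1}^-+S\delta_k.
\]
The first inequality uses $V_v\ge0$. Since $d_k^\pm\le C\sum_{j\ge k}\rho_j\to0$, \eqref{gV} follows.
\ep

\subsection{Proofs of the main results}
\label{SubS:Proofs}

\textbf{Proof of Theorem \ref{T:Main}.}
Take the scheme of Lemma \ref{L:Scheme} and the datum $\Phi$ of \eqref{Phi}, which belongs to $C_b^\infty(L^p)$ by Lemma \ref{L:Smooth}. Let $Y_t=\Ec_t[\Phi]$, so that $Y_{T_0}=g_\emptyset$. We check the hypotheses of Proposition \ref{P:Criterion}.

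Define $F_v\colon\R\times\Omega\to\R$ by $F_\emptyset(x)=x$ and, for $|v|=k$,
\begin{equation}\label{Fv}
F_{v0}(x):=F_v\big(M_k(D_v+x,\,g_{v1})\big),\qquad F_{v1}(x):=F_v\big(M_k(D_v+g_{v0},\,x)\big).
\end{equation}
Let $I_v=[s,t]$. By induction, $F_v$ is nondecreasing and $1$-Lipschitz in $x$. For fixed $x$ it belongs to $\Lip(\Omega)$, with a Lipschitz constant independent of $x$, and it is carried by $[0,s]\cup[t,T_0]$. By \eqref{grec}, $g_\emptyset=F_v(g_v)$.

Set $f_v(x):=\Ec_t[F_v(x)]$. By Lemma \ref{L:Carried}, $f_v(x)$ is carried by $[0,s]$. So $f_v$ satisfies hypothesis (i). Since $g_v$ is $\Fc_t$-measurable, we have $Y_t=\Ec_t[g_\emptyset]=f_v(g_v)$. Hence
\[
Y_r\ =\ \Ec_r[f_v(g_v)],\qquad r\in I_v.
\]
By \eqref{gV}, hypothesis (ii) holds with $\eta_v=S\sum_{j\ge|v|}\delta_j$. Proposition \ref{P:Criterion} and Lemma \ref{L:Scheme} now give, for every $\P\in\Pc(a_0)$,
\[
\E^\P\big[\|dK^\P-\nu\|_{\Var}\big]\ \le\ \frac CN+CS\sum_{k\ge0}2^k\sum_{j\ge k}2e^{-\kappa^2N'(j+1)/2}.
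\]
Choose $N$ so that the first term is at most $\eps/2$. This fixes $S$. Then choose $N'$ so that the second term is at most $\eps/2$.
\ep

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{T:Bellman}.}
Take $p=\infty$. The Cantor measure satisfies {\bf (H)} with $\beta=\log2/\log3>1/2$. The middle-thirds intervals form a Cantor scheme, for which
\[
\nu(\Cc^c)\ =\ 0,\qquad\qquad\sum_v|I_v|\ =\ 3T_0.
\]
Let $\Phi=\lambda V_\emptyset$. Define $F_v$ as in \eqref{Fv}, with $\max$ in place of $M_k$ and with $V$ in place of $g$. Then $V_\emptyset=F_v(V_v)$ by \eqref{Vrec}. For $I_v=[s,t]$ set
\[
f_v(x)\ :=\ \lambda^{-1}\Ec^c_{t,T}[\lambda F_v(x)].
\]
The running cost does not depend on the path before $t$, so the first part of the proof of Lemma \ref{L:Carried} shows that $f_v(x)$ is carried by $[0,s]$. Thus $f_v$ satisfies hypothesis (i) of Proposition \ref{P:Criterion}. Moreover $\lambda^{-1}Y^c_t=f_v(V_v)$. By \eqref{Yc}, the process $\lambda^{-1}Y^c$ satisfies hypothesis (ii) with $\eta_v=\|c\|_\infty|I_v|/\lambda$. Therefore
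\[
\E^\P\big[\|\lambda^{-1}dK^{c,\P}-\nu\|_{\Var}\big]\ \le\ \frac CN+\frac{C\|c\|_\infty}\lambda,\qquad\forall\,\P\in\Pc(a_0).
\]
It suffices to take $N$ and $\lambda$ large.
\ep

\begin{Remark}
{\rm
The construction also excludes a priori estimates for cylindrical data. Let $0<\la<a\le a_0$ and $p=\infty$. The proofs are unchanged if the probes are the normalized increments $h^{-1/2}(\omega(s+h)-\omega(s))$. Take $\Phi$ as in Corollary \ref{C:Main}, with $E$ Lebesgue-null.

The partial sums $\Phi^{(n)}$ of \eqref{Phi} are smooth functions of finitely many values of the path. They are bounded in every $C^m$ norm uniformly in $n$, and they converge uniformly to $\Phi$. Each of them has a representation \eqref{Rep}, with a process $\Gamma^{(n)}$. By \eqref{KGamma}, the sequence $\Gamma^{(n)}$ is bounded in $L^1(dt\otimes\P^a)$. It is not uniformly integrable. Otherwise the limit $t\mapsto\E^{\P^a}[K_t^{\P^a}]$ of the expected losses would be absolutely continuous.

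So for no $q>1$ and no $m$ can the $L^q$ norm of $\Gamma$ be bounded in terms of the $C^m$ norm of the datum, uniformly in the number of dates.
\ep
}
\end{Remark}

\begin{Remark}
{\rm
Let us indicate the limits of these results. The loss we obtain is close to $\nu$ on $[0,T_0]$, but we do not claim that it is purely singular. Estimate \eqref{rho} needs $\frac12+\frac1p<\beta\le1$, so nothing is proved here for data which are smooth on $L^p$ with $p\le2$. Finally, \eqref{M} and \eqref{abs} are used at arbitrarily small amplitudes, which relies on the corner of $G$. For a smooth nonlinearity we have constructed singular solutions only from Lipschitz data.
\ep
}
\end{Remark}

\end{document}
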